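# Logarithmic coarsening in diluted ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the two-dimensional random-site Ising model quenched from infinite temperature, measuring the domain size $L(t)$ by the inverse excess free energy per site. At low temperature we prove that $L(t)\ge c\ln t$ and that the autocorrelation decays to zero at every fixed waiting time, which excludes superaging. Our main result needs one equilibrium hypothesis, which we do not prove: power-law bounds on the curvature of the surface tension, such as hold when the interface stiffness is finite and non-zero. Under this hypothesis we prove that $L(t)\le(\ln t)^a$ at arbitrarily late times. We also prove that any algebraic growth is followed by an arrest of stretched-exponential duration, during which the correlation functions are frozen. Nothing is assumed about barriers, roughness exponents or dynamical scaling.

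## I. Introduction

Quenched impurities pin the walls between ordered domains, so a disordered magnet orders much more slowly than a pure one. How much more slowly has been debated for decades. The answer also matters for aging, since the domain size is the natural clock for two-time quantities.

Huse and Henley [1] argued that the barriers opposing wall motion grow as a power of $L$, which gives $L(t)\sim(\ln t)^4$ in two dimensions. Paul, Puri and Rieger [2] described their simulations instead by barriers proportional to $\ln L$, and hence by algebraic growth. Park and Pleimling [3] observed that in the random-site model the power law is transient, their data being compatible with a crossover to logarithmic growth. Later simulations support this crossover [4,5], but cannot establish an asymptotic law. The closest rigorous work is that of Wouts [6] on bond dilution. He showed that rare regions make relaxation times at least a power of the system size, with an exponent of order $1/T$. This corresponds to logarithmic barriers and does not separate the two scenarios.

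A second debate concerns the autocorrelation function. Paul, Schehr and Rieger [7] proposed a superaging form, in conflict with a general argument of Kurchan [8]. Park and Pleimling [3] found that their data collapse better when the measured $L(t)$ is used as the clock.

In this paper we prove results on both questions for the lattice model itself, at fixed positive temperature. The lower bound on the growth and the exclusion of superaging are unconditional. The logarithmic upper bound is conditional on the static hypothesis (S) below, and it holds along an unbounded sequence of times. We know of no published proof of such a bound for this model, with or without (S).

Section II defines the model and collects standard facts. Section III treats first the growth law, then the correlation functions, and finally the pinning estimate behind the conditional results. Section IV discusses what remains open.

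## II. Model and measured quantities

The Hamiltonian on the square lattice is
$$\mathcal H=-\sum_{\langle x,y\rangle}\rho_x\rho_yS_xS_y ,$$
where the independent variables $\rho_x$ equal $1$ with probability $p<1$ and $0$ otherwise. Vacant sites carry free spins. The initial spins are independent fair signs, and every site is updated at rate one by the heat-bath rule. With $\beta=1/T$, we assume throughout that
$$p\tanh^2\beta>p_c ,\tag{1}$$
where $p_c\approx0.593$ is the site percolation threshold. This covers every $p>p_c$ at low temperature. It includes the two main cases of Ref. [3], $(p,T)=(0.90,0.77)$ and $(0.80,0.75)$.

The symbols $\mathbb E$ and $\mathbb P$ refer to all randomness, while $E_\sigma$ and $P_\sigma$ refer to the dynamics started from $\sigma$ at fixed $\rho$. The correlation functions are
$$C(t,s;x)=\mathbb E[S_x(t)S_0(s)],\qquad C(t,s)=C(t,s;0).$$
We write $\mu^+$ for the plus phase, $m_x=\mu^+(S_x)$, and $q=\mathbb E\,m_0^2$ for the plateau value.

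On the $n\times n$ torus, let $\nu_{n,t}$ be the law at time $t$ and $\mu_n$ the Gibbs measure, both at fixed $\rho$. Their relative entropy $H(\nu_{n,t}|\mu_n)$ is the excess free energy in units of $T$. We set
$$h(t)=\liminf_{n\to\infty}n^{-2}\,\mathbb E\,H(\nu_{n,t}|\mu_n),\qquad L(t)=1/h(t).$$
The function $L$ is non-decreasing. In the usual picture of coarsening, $h$ is proportional to the density of walls.

Let $d(x,y)$ be the free energy, in units of $T$, of a wall with endpoints $x$ and $y$ (see Sec. III C). The quenched surface tension is the norm $\tau(x)=\lim_{k\to\infty}\mathbb E\,d(0,kx)/k$. Our hypothesis is the following.

**(S)** *There are $\kappa\ge2$, $\alpha\in(0,1]$ and $c,K>0$ such that, for unit vectors $e,e'$ at angle $\theta$,*
$$c\,\theta^{\kappa}\le\tau(e)+\tau(e')-\tau(e+e')\le K\theta^{1+\alpha}.$$

A stiffness bounded away from zero and infinity gives $\kappa=2$ and $\alpha=1$. This is the case in the pure model [9], and it is presupposed by the elastic description of walls in Ref. [1].

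From now on $c$ and $K$ denote small and large positive constants. They may change from line to line, and depend only on $p$, $T$ and the constants in (S). Let $\Lambda_r=[-r,r]^2$, and let $X^\pm_u$ be the dynamics at time $u$ in a box with $\pm$ boundary spins. The subscript in $E_+$ denotes the all-plus initial state. We use three standard facts.

**(F1)** Processes with ordered initial and boundary conditions can be coupled so as to stay ordered. From a deterministic start, the law at any time is positively associated. Influence travels a distance $r\ge K(1+u)$ in time $u$ with probability at most $Ke^{-r}$ [10].

**(F2)** In a $k\times k$ box, for any $\rho$ and any boundary spins, the mixing time and the inverse logarithmic Sobolev constant are at most $e^{Kk}$ [11].

**(F3)** In the Edwards–Sokal representation, the open bonds dominate independent bonds of density $\tanh\beta$ between occupied sites [12]. Call a site *good* if it is occupied and the independent variables of its east and north bonds both equal one. Adjacent good sites are then joined by an open bond, and by (1) good sites form a supercritical percolation. Each of the following therefore fails with probability at most $Ke^{-cr}$ [13]:

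* $\Lambda_{2r}\setminus\Lambda_r$ contains a good circuit around $\Lambda_r$ that is connected to infinity by good sites.
* Every dual path of diameter at least $r$ from a given point crosses at least $cr$ bonds between good sites.

## III. Analytical results

### A. Dynamical correlation length

**Theorem 1.** *(a) For large $t$, $L(t)\ge c\ln t$.*

*Assume (S) in addition, and put $\psi=\alpha/(6000\kappa)$.*

*(b) If $a>2/\psi$ and $s$ is large, there is $t\in[s,e^s]$ with $L(t)\le(\ln t)^a$.*

*(c) Let $z\ge1$. If $s$ is large and $L(s)\ge s^{1/z}$, then $L(t)\le Ks^2$ for all $t\in[s,\exp(s^{\psi/3z})]$.*

Thus, under (S),
$$1\le\liminf_{t\to\infty}\frac{\ln L(t)}{\ln\ln t}\le\frac2\psi .\tag{2}$$

*Proof of (a).* We use a standard block argument. Tile the torus by $k\times k$ blocks, and write $H=H(\nu_{n,t}|\mu_n)$. Let $H_i$ be the mean relative entropy of the conditional laws of block $i$ given all other spins.

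Removing the bonds between blocks changes $\ln\mu_n$ by at most $Kn^2/k$, and the logarithm of each conditional Gibbs law by at most $Kk$. Tensorization of entropy for the resulting product measure gives $H\le\sum_iH_i+Kn^2/k$. By (F2), $-dH/dt\ge e^{-Kk}\sum_iH_i$. Hence
$$h(t)\le K/k+K\exp(-te^{-Kk}),$$
and we take $k$ to be a small multiple of $\ln t$. ∎

The other proofs rest on three statements. The first is obtained as in Ref. [6].

**Lemma 1.** *In any box containing $\Lambda_{\ln u}$, or in the whole plane, $E_+X^+_u(0)\ge m_0$ and $\mathbb E[E_+X_u^+(0)-m_0]\le Ku^{-c}$. The difference is non-increasing in $u$.*

*Proof.* The first and last claims follow from monotonicity. For the second, compare with the dynamics in $\Lambda_k$, where $k=c\ln u$. By (F2), its magnetization at time $u$ is within $K/u$ of its equilibrium value. That value exceeds $m_0$ by at most twice the $\mu^+$-probability that $\Lambda_k$ contains no plus circuit around the origin. By (F3), this probability has average at most $Ke^{-ck}$. ∎

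The second says that a small free energy forces local order.

**Lemma 2.** *Let $D\in[0,1]$ be a decreasing function of the spins in $\Lambda_r$, which may depend on $\rho$ in $\Lambda_r$. Then*
$$\mathbb E\min\{D(S(t)),D(-S(t))\}\le K\big[\mathbb E\mu^+(D)+r^2h(t)+e^{-cr}\big].$$

*Proof.* Pack the torus with translates of $\Lambda_{2r}$, and let $Y_i$ be the translate of the minimum to tile $i$. In the Edwards–Sokal representation of $\mu_n$, explore in each tile the outermost open circuit around the copy of $\Lambda_r$. Given these circuits, their signs and everything outside them, the interiors are independent Ising systems with constant boundary spins.

If tile $i$ has a circuit, the conditional mean of $Y_i$ is at most $a_i$, the mean of $D$ in that tile with plus boundary spins. Let $b_i$ be the probability, given $\rho$, that the tile has no good circuit. Since $e^y\le1+2y$ on $[0,1]$,
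$$\ln\mu_n\big(e^{\sum_iY_i}\big)\le2\sum_i(a_i+b_i).$$
The entropy inequality gives $\nu_{n,t}(\sum_iY_i)\le H(\nu_{n,t}|\mu_n)+2\sum_i(a_i+b_i)$. Moreover $\mathbb Ea_i\le\mathbb E\mu^+(D)$ and $\mathbb Eb_i\le Ke^{-cr}$. Average over $\rho$, divide by the number of tiles, and let $n\to\infty$ using (F1). ∎

To define paths and clusters of spins, we add one family of diagonals, with zero coupling, to the lattice. Let $\Gamma_R^+$ be the increasing event that no minus path joins the disc of radius $R/2$ to the boundary of $\Lambda_{3R}$. Let $\Gamma^-_R$ be its spin reversal. By (F3),
$$\mathbb E\big[1-\mu^+(\Gamma_R^+)+\mu^+(\Gamma_R^-)\big]\le Ke^{-cR}.$$
The third statement, proved in Sec. III D, says that a large plus region resists minus surroundings.

**Proposition 3.** *Assume (S). Start $X^-$ in $\Lambda_{3R}$ from the restriction of $\mu^+$. For large $R$ and all $0\le u\le\exp(R^\psi)$,*
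$$\mathbb P(X_u^-\notin\Gamma_R^+)\le R^{-c},\qquad\mathbb E[m_0-X_u^-(0)]\le R^{-c}.$$

*Proof of Theorem 1(b,c).* Take times $s=s_0\le\dots\le s_J$ and radii $R_0\le\dots\le R_J$, with $R_0\le s$ and $s_{j+1}\le\exp(R_{j+1}^\psi)$. Put $\epsilon_j=R_j^{-c}+R_{j+1}^2h(s_j)$. We claim that if $\sum_{j<J}\epsilon_j$ is below a small constant, then
$$L(s_J)\le K(s+R_J)^2.\tag{3}$$

Let $\Pi_j^\pm$ be the event $S(s_j)\in\Gamma^\pm_{R_j}$. Apply Lemma 2 at time $s_j$ to
$$D(\sigma)=\tfrac12\mathbf 1\{\sigma\in\Gamma^-_{R_j}\}+\tfrac12P_\sigma\big(X^-_{s_{j+1}-s_j}\notin\Gamma^+_{R_{j+1}}\big),$$
where $X^-$ runs in $\Lambda_{3R_{j+1}}$. On $\Pi_j^+$ we have $D(-S)\ge1/2$, so $D(S)$ is at most twice the minimum in Lemma 2. The true dynamics dominates $X^-$. Proposition 3 therefore gives
$$\mathbb P(\Pi_j^+\setminus\Pi_{j+1}^+)\le K\epsilon_j ,$$
and the same holds for the minus events.

Lemma 2 with $D=1-\mathbf 1_{\Gamma^+_{R_0}}$, together with spin-reversal symmetry, gives $\mathbb P(\Pi_0^\pm)\ge\frac12-K\epsilon_0$. Choose $x$ at distance $Ks$ from the origin. By (F1), $\Pi_0^+$ and the translate of $\Pi_0^-$ to $x$ are independent up to a vanishing error. Hence $\Pi_J^+$ at the origin and $\Pi_J^-$ at $x$ occur together with probability at least $1/6$.

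Now apply Lemma 2 at time $s_J$, with $r=K(s+R_J)$ and with $D$ the average of the indicators of $\Gamma^-_{R_J}$ at $0$ and at $x$. On the event just found, both $D(S)$ and $D(-S)$ are at least $1/2$. Therefore $r^2h(s_J)\ge c$, which is (3).

For (c), take $J=1$, $s_1=t$ and $R_0=R_1=s^{1/3z}$.

For (b), take $s_j=s^{2^j}$ and $R_j=(\ln s_j)^{1/\psi}$, and let $J$ be the last index with $s_J\le e^s$. Suppose that $L(s_j)>(\ln s_j)^a$ for every $j\le J$. Then $\sum_j\epsilon_j\to0$ as $s\to\infty$. Since $\ln s_J>s/2$, Eq. (3) gives $L(s_J)\le K(\ln s_J)^{2/\psi}$, a contradiction. ∎

### B. Autocorrelation and space-time correlation

The next result does not use (S). Its proof makes rigorous a weak form of the argument of Fisher and Huse [14].

**Theorem 2.** *For $t\ge\max(s,2)$, $\;|C(t,s)|\le K\big[(1+s)^2/\ln t\big]^c$.*

*Proof.* We may assume that $t$ is large and $(1+s)^2\le\ln t$. Put $R=[(1+s)\ln t]^{1/3}$ and $u=cR$, and let $X^\pm$ run in $\Lambda_{2R}$. Write $M_x=E_+X^+_u(x)$. Let $D(\sigma)$ be the average over $x\in\Lambda_R$ of $\frac12[M_x-E_\sigma X_u^-(x)]$. Stationarity of $\mu^+$, (F1) and Lemma 1 give $\mathbb E\mu^+(D)\le KR^{-c}$.

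Choose the sign $\iota$ that minimizes $D(\iota S(t-u))$. Given the history up to time $t-u$, the mean of $\iota S_x(t)$ lies between $E_{\iota S(t-u)}X_u^-(x)$ and $M_x$. Translation invariance and Lemma 2 yield
$$|C(t,s)|\le\mathbb E\Big|\frac1{|\Lambda_R|}\sum_{x\in\Lambda_R}M_xS_x(s)\Big|+K\big[R^{-c}+R^2h(t-u)\big].$$
At fixed $\rho$ the spins $S_x(s)$ have mean zero, and their correlations are exponentially small beyond the distance $K(1+s)$. The first term is therefore at most $K(1+s)/R$. Theorem 1(a) bounds $h(t-u)$. ∎

In the superaging ansatz of Ref. [7], the scaling variable returns to its plateau value when $t\to\infty$ and then $s\to\infty$. That ansatz predicts a non-zero iterated limit, whereas Theorem 2 shows that the limit is zero.

Under (S), the loss of memory takes a very long time.

**Theorem 3.** *Assume (S), let $s$ be large, and put $\lambda=\min\{s,L(s/2)\}$. For $t,t'\in[s,s+\exp(\lambda^c)]$ and $|x|\ge Ks$,*
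$$C(t,t')\ge q-K\lambda^{-c},\qquad|C(t,t';x)|\le K\lambda^{-c}.$$

*Proof.* Let $R$ be a small power of $\lambda$, so that $R^3\le\lambda$ and $s'=s-R^K\ge s/2$. With $X^\pm$ in $\Lambda_{3R}$, define
$$D(\sigma)=\tfrac14\sum_{u\in\{t-s',\,t'-s'\}}\big[E_+X_u^+(0)-E_\sigma X_u^-(0)\big].$$
Lemma 1 and Proposition 3 give $\mathbb E\mu^+(D)\le KR^{-c}$.

Choose $\iota$ to minimize $D(\iota S(s'))$, breaking ties by the sign $S_0(s')$. From time $s'$ on, couple $\iota S$ below the process $X^+$ started from all plus. By Lemma 2, they agree at the origin at both times $t$ and $t'$, except with probability $K\lambda^{-c}$. Positive association and the Markov property show that the two-time correlation of $X^+$ is at least the product of its two means, hence at least $m_0^2$. This proves the first bound.

For the second, make the same construction around $x$, with a sign $\iota'$. Given $\rho$ and the past, the two plus processes are independent, and their laws do not depend on the past. Given $\rho$, the signs $\iota$ and $\iota'$ are symmetric, and by (F1) they are independent up to an error $Ke^{-cs}$. The product therefore has negligible mean. ∎

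In particular, the length used in Ref. [3], at which the equal-time correlation falls to half its height, stays below $Ks$ throughout this window.

### C. Free energy of a domain wall

We use the random-line representation [9]. With the added diagonals, the dual lattice is a honeycomb $\mathbb H$, on which walls are disjoint self-avoiding lines. The edge dual to a bond $xy$ has weight $e^{-2\beta\rho_x\rho_y}$, and edges dual to diagonals have weight one. A *point* is the midpoint of an edge, and a half-edge carries the square root of the edge weight.

For a finite subgraph $G$, let $Z_G$ be the total weight of all families of disjoint loops. For a self-avoiding path $\omega$ between two points, put
$$W_G(\omega)=\operatorname{weight}(\omega)\,\frac{Z_{G\setminus\omega}}{Z_G},\qquad g_G(x,y)=\sum_{\omega:x\to y}W_G(\omega),\qquad d_G=-\ln g_G ,$$
where $G\setminus\omega$ is obtained by deleting the vertices of $\omega$. The function $g_G$ is the two-point function of the dual ferromagnet. We need four properties, of which the first two follow from the Griffiths inequalities.

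**(W1)** The function $g_G\le1$ increases with $G$ and with the weights. The function $d_G$ obeys the triangle inequality and is at most $2\beta$ times the graph distance. We define $d_{\mathbb H}$ as the monotone limit.

**(W2)** The ratio $Z_{G\setminus\omega}/Z_G$ does not decrease when weights are lowered or edges deleted. Since $W_G(\omega_1\omega_2)=W_G(\omega_1)W_{G\setminus\omega_1}(\omega_2)$, the paths from $x$ to $y$ that visit $z_1,\dots,z_k$ in order have total weight at most $g_G(x,z_1)\cdots g_G(z_k,y)$.

**(W3)** Consider a simply connected domain with dual graph $G$. If the boundary spins change sign at $x$ and $y$, the open wall has law $W_G/g_G(x,y)$. If they are constant, a closed wall passes through $x$ and $y$ with probability at most $g_G(x,y)^2$.

**(W4)** Let $\phi$ be the random-cluster measure of the dual ferromagnet, so that $g_G(x,y)=\phi(x\leftrightarrow y)$. For any family of paths from $x$ to $y$, the probability that one of them is open is at least their total $W_G$-weight [15]. Edges of weight one are always open. Any other edge is fully open with conditional probability at most $1-\tanh\beta$. Edges crossing bonds between good sites may thus be taken to be closed, and (F3) gives
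$$\mathbb E\,g_{\mathbb H}(x,y)\le Ke^{-c|x-y|}.\tag{4}$$

The following estimate adapts methods of Talagrand [16] and Alexander [17].

**Lemma 4.** *There is a constant $K_0$ with the following property. For large $r=|x-y|$, with probability at least $1-\exp(-r^{1/5})$,*
$$|d_G(x,y)-\tau(y-x)|\le r^{8/9}$$
*for every $G$ that contains the ball of radius $K_0r$ around $x$.*

*Proof.* Let $G$ be that ball and $k=r^{1/4}$. By (4), outside an event of probability $Ke^{-ck}$, all pairs in $G$ at distance at least $k$ satisfy $g_{\mathbb H}(z,z')\le e^{-c|z-z'|}$. Since $g_G(x,y)\ge e^{-Kr}$, paths leaving the ball are negligible when $K_0$ is large. Hence $0\le d_G-d_{\mathbb H}\le1$.

Cut a path each time it has moved a distance $k$. By (W2), paths with $j$ complete pieces have total weight at most $(Kke^{-ck})^j$. Each piece has at most $Kk^2$ edges. The mean length under $W_G/g_G$ is therefore at most $Kr^{5/4}$.

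Let $\pi_z$ be the probability that the path touches the hexagon around the site $z$. For any other environment $\rho'$, (W1), (W2) and Jensen's inequality give
$$d_G^{\rho'}\le d_G^{\max(\rho,\rho')}\le d_G^\rho+K\sum_{z:\rho_z'\ne\rho_z}\pi_z,\qquad\sum_z\pi_z^2\le Kr^{5/4}.$$
Talagrand's convex-distance inequality states that $\mathbb P(A)\,\mathbb P(\operatorname{dist}_{\rm conv}(\cdot,A)\ge b)\le e^{-b^2/4}$. It follows that $d_G$ is within $Kr^{3/4}$ of its mean, except with probability $K\exp(-cr^{1/4})$.

It remains to control $f(y)=\mathbb E\,d_{\mathbb H}(0,y)$, extended to the plane by rounding. This function is subadditive up to a constant, so $\tau$ exists and $f\ge\tau-K$. By (4), $\tau$ is a norm.

Let $\tau_r$ be the gauge of the convex hull of $\{y/f(y):|y|=r\}$. Write $x$ as an optimal positive combination of two such vectors and round the coefficients. This gives
$$f(x)\le(1+K/r)\,\tau_r(x)+Kr.\tag{5}$$

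Now let $|y|=r^2$, and cut paths from $0$ to $y$ into steps of size $r$. With probability $1-o(1/r)$, every possible step $z$ in the relevant ball costs at least $(1-Kr^{-1/4})\tau_r(z)$. Each step has at most $Kr$ choices, a factor that is absorbed by increasing $K$. Summing with (W2), we find $f(y)\ge(1-Kr^{-1/4})\tau_r(y)$, and so $\tau_{r^2}\ge(1-Kr^{-1/4})\tau_r$.

Since $\tau_r\to\tau$, iteration gives $\tau\ge(1-Kr^{-1/4})\tau_r$. Equation (5) with $r=|x|^{1/2}$ then yields $f(x)\le\tau(x)+K|x|^{7/8}$. ∎

### D. Pinning of domain walls

We now assume (S) and prove Proposition 3. The plan is to hold a closed wall by many weak pins, in the spirit of barrier constructions for driven interfaces [18]. Fix
$$\varepsilon=\tfrac1{20},\quad\gamma=\frac\varepsilon\kappa,\quad N=\lfloor R^{1/42}\rfloor,\quad\ell=\frac{2\pi R}N,\quad n=N^{\alpha/2},\quad w=n^{1-\gamma},\quad B=n^{\gamma/3}.$$
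Then $\ell^\varepsilon\ge N^2$, $R^{1-\varepsilon}=o(\ell)$ and $R^\psi=o(B)$.

Draw $N$ equally spaced rays from the origin, each approximated by a lattice path. To each ray associate the sector between its two neighbours, restricted to radii between $R/2$ and $2R$. In a given sector, $g$ and $d$ refer to its dual graph. Let $v_-$ and $v_+$ be the boundary points at radius $R$ on the two sides. The *height* of a point is its coordinate along the middle ray minus $R$.

Call $\rho$ *regular* if the following hold in every sector, for all pairs with $|x-y|\ge\sqrt B$:

* $d(x,y)\ge\tau(y-x)-|x-y|^{1-\varepsilon}$.
* $d(x,y)\le\tau(y-x)+|x-y|^{1-\varepsilon}$ when both points are within $3\ell$ of $v_-$.
* $g_{\mathbb H}(x,y)\le e^{-c|x-y|}$. We require this bound throughout $\Lambda_{3R}$.

This has probability at least $1-\exp(-R^c)$, by (4) and Lemma 4. For the upper bound at separation $r$, move both endpoints a distance $K\sqrt r$ away from the sides, and apply Lemma 4 to pieces of length $\sqrt r$.

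Suppose that the broken line from $x$ through $z$ to $y$ turns by the angle $\theta$, and put $b=\min(|z-x|,|y-z|)$. Shortening the longer leg and using (S), we obtain
$$\tau(z-x)+\tau(y-z)-\tau(y-x)\ge c\,b\,\theta^\kappa,\qquad\operatorname{dist}(z,[x,y])\le b\,\theta.\tag{6}$$
The next lemma is a positive-temperature version of Newman's straightness estimate [19].

**Lemma 5.** *Let $\rho$ be regular and $v\in\{v_-,v_+\}$. Let $y$ be within distance $2$ of the middle ray, at height in $[0,\ell/10]$. If $r=|z-y|\ge w/2$ and*
$$d(v,z)+d(z,y)-d(v,y)\le r^{1-\varepsilon},$$
*then $\operatorname{dist}(z,[v,y])\le K_1r^{1-\gamma}$, with a constant $K_1$.*

*Proof.* For $r\ge|v-y|/3$, the claim follows from regularity and (6). We proceed downward in $r$. By (W2), there is a point $z'$ at distance $2r+O(1)$ from $y$ with
$$d(v,z')+d(z',z)\le d(v,z)+\ln(Kr).$$
By the triangle inequality, $z'$ satisfies the hypothesis of the lemma, and
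$$d(z',z)+d(z,y)-d(z',y)\le2r^{1-\varepsilon}.$$
Regularity and (6) place $z$ within $Kr^{1-\gamma}$ of a point of $[z',y]$, and that point is at distance at most $r$ from $y$. By convexity and the induction hypothesis,
$$\operatorname{dist}(z,[v,y])\le\big(2^{-\gamma}+o(1)\big)K_1r^{1-\gamma}+Kr^{1-\gamma}.$$
This closes the induction when $K_1$ is large. ∎

Let the cell $I_j$ consist of the points within distance $2$ of the middle ray whose heights lie in $[jw,(j+1)w)$ and do not exceed $\ell/10$. Define
$$F_j=\min_{y\in I_j}\big[d(v_-,y)+d(y,v_+)\big],\qquad\underline F_j=\min_{i\ge j}F_i,\qquad M=\Big\lfloor\frac{\ell}{Nw}\Big\rfloor .$$
A broken line from $v_-$ through $I_j$ to $v_+$, with $j\le M+1$, turns by $O(1/N)$. The upper bound in (S) therefore gives, for regular $\rho$,
$$|F_j-\tau(v_+-v_-)|\le K\ell N^{-1-\alpha}\qquad(0\le j\le M+1).\tag{7}$$
The corresponding lower bound holds for every $j$. Call $j\in[0,M]$ a *barrier* if $F_j\ge\underline F_{j+1}+B$.

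**Lemma 6.** *A given sector has a barrier with probability at least $1-KN^{-2}$.*

*Proof.* We add a few vacancies, too few to change the law of the disorder appreciably, and show that the modified sample has a barrier. Such changes of measure go back to Ref. [20].

*Step 1: rectangles.* Let $Q_j$ be the rectangle on the side of $v_-$ with distance from the middle ray in $[n,2n]$ and height within $k_0w$ of $jw$. For $j\le M$, the segments from $v_\pm$ to $I_j$ have slope $O(1/N)$. Choose first the constant $k_0$ and then an integer $k_1$ sufficiently large. Since $n^{1-\gamma}=w$, Lemma 5 and (W2) give, for regular $\rho$ and $i,j\le M$:

(i) For $y\in I_j$, paths that cross $Q_j$ lengthwise carry at least half of $g(v_-,y)$.

(ii) For $y\in I_i$ with $|i-j|\ge k_1$, paths that come within distance $5$ of $Q_j$ carry at most a fraction $KR^2e^{-B}$ of $g(v_\pm,y)$.

*Step 2: added vacancies.* Call the positive multiples of $3k_1$ up to $M$ *candidates*. Divide them into $k=\lceil4/\alpha\rceil+1$ groups of nearly equal size, and choose one uniformly from each group. For each chosen $j$, remove occupied sites within distance $2$ of $Q_j$ at rate one, for a time $\delta=(nw)^{-1/2}$. Primes will refer to the resulting environment.

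The likelihood ratio for one rectangle has second moment at most $\exp(K\delta^2nw)=O(1)$. The ratios for distinct candidates are independent, so their average over a group has variance at most $K/M$. The laws of $\rho'$ and $\rho$ are thus within $KM^{-1/2}\le KN^{-2}$ in total variation. In particular, we may assume that both environments are regular.

*Step 3: effect on the wall.* Always $F_i'\le F_i$. Suppose that $i\le M$ is at distance at least $k_1$ from every chosen index. By (ii) for $\rho'$, paths avoiding the modified edges carry at least half of $g'(v_\pm,y)$ for $y\in I_i$. By (W1) and (W2), their weight is at most $g(v_\pm,y)$. Hence
$$F_i'\ge F_i-2.\tag{8}$$

We claim that for each chosen $j$, except with probability $Ke^{-cB}$,
$$F_j'\le F_j-10B.\tag{9}$$
Let $y$ attain $F_j$. Let $\mathcal E$ be the increasing event that $v_-\leftrightarrow y$ and that an open path crosses $Q_j$ lengthwise. By (i) and (W4), initially $\phi(\mathcal E)\ge g(v_-,y)/2$.

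Removing a site conditions the half-edges around it to be open. This raises $\ln\phi(\mathcal E)$ by at most $K$. For any of those half-edges $e$, it raises $\ln\phi(\mathcal E)$ by at least
$$\ln\frac{\phi(e\text{ open}\mid\mathcal E)}{\phi(e\text{ open})}\ge c\,\big[\phi(e\text{ open}\mid\mathcal E)-\phi(e\text{ open})\big].$$
By the FKG inequality, $\phi(\cdot\mid\mathcal E)$ can be coupled above $\phi$. As in Ref. [21], the brackets summed over $e$ in $Q_j$ are then at least the $\phi$-mean of the number of half-edges that must be opened to cross $Q_j$.

By (F3) and (W4), this mean is at least $cn$, except on a set of environments of probability $Ke^{-cn}$. It suffices to check the bound at time $\delta$, by monotonicity. At that time the good sites are still uniformly supercritical.

Consequently $\ln\phi(\mathcal E)$ has bounded non-negative jumps and drift at least $cn$. If $u$ is the removal time, $e^{cnu}/\phi(\mathcal E)$ is therefore a supermartingale, stopped if the drift bound fails. So $\ln\phi(\mathcal E)$ rises by at least $c\delta n=cn^{\gamma/2}$, except with probability $Ke^{-c\delta n}$. Since $g'(v_-,y)$ is at least the final value of $\phi(\mathcal E)$, and $B=o(n^{\gamma/2})$, Eq. (9) follows.

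*Step 4: conclusion.* Suppose first that $F_J\ge\underline F_{J+1}+2B$ for some $J\le M$. With probability $1-K/M$, no chosen index is within $k_1$ of $J$. By (8), $J$ is then a barrier for $\rho'$.

Otherwise $F_j\le\underline F_j+2B$ for all $j\le M$. The sequence $\underline F_j$ is non-decreasing, and by (7) its total rise on $[0,M]$ is at most $K\ell N^{-1-\alpha}$. The fraction of candidates with $\underline F_j-\underline F_{j-k_1}>B$ is thus at most $KwN^{-\alpha}\le K/n$. Except with probability $(K/n)^k\le N^{-2}$, some chosen $j$ is not of this kind. For that $j$, Eqs. (8) and (9) give
$$F_j'\le\underline F_{j-k_1}-7B\le F'_{j-k_1}-7B+2 .$$
Hence $j-k_1$ is a barrier for $\rho'$. The total variation bound transfers the conclusion to $\rho$. ∎

With probability at least $1-K/N$, the environment is regular and every sector has a barrier. Fix such an environment. On each ray, draw a *spoke* from the disc of radius $R/2$ up to height $Jw+5$, where $J$ is a barrier of the corresponding sector. Let $\mathcal P$ be the union of the disc and the spokes.

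Work in $\Lambda_{3R}$ with minus boundary spins. Let $\mathcal C$ be the minus cluster of the exterior, and let $\mu^{\mathcal P}$ be the Gibbs measure with $\mathcal P$ frozen to plus.

**Lemma 7.** *The $\mu^{\mathcal P}$-probability that $\mathcal C$ is adjacent to $\mathcal P$ is at most $R^Ke^{-B}$.*

*Proof.* Every site adjacent to $\mathcal P$ lies in some sector and is adjacent to its middle spoke or its inner arc. In this sector, put plus spins on the middle spoke, on the inner arc, and on the two sides up to $v_\pm$. Put minus spins on the rest of the boundary. By monotonicity, it suffices to bound the probability that the resulting wall from $v_-$ to $v_+$ touches the middle spoke or the inner arc.

Let $g_*\le g$ be the two-point function of this slit domain, and put $F=\underline F_{J+1}$. The wall must cross the middle ray at a point $y$ of height at least $Jw$. By (W2) and (W3), the probability in question is at most
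$$\frac1{g_*(v_-,v_+)}\sum_{y,z}\big[g(v_-,z)g(z,y)g(y,v_+)+g(v_-,y)g(y,z)g(z,v_+)\big],$$
where $z$ runs over the points bordering the spoke or the arc.

Each product is at most $e^{-F-B}$, for one of three reasons:

* If $y\in I_J$, this follows from the triangle inequality and the definition of a barrier.
* If $y$ is higher, but at height at most $\ell/10$, then $|z-y|\ge w/2$ and $\operatorname{dist}(z,[v_\pm,y])\ge|z-y|/2$. By Lemma 5, the detour through $z$ costs at least $(w/2)^{1-\varepsilon}\ge B$.
* If $y$ is above height $\ell/10$, then (6), (7) and regularity give $d(v_-,y)+d(y,v_+)\ge F+c\ell$.

Finally, let $y^*$ attain $F$. The detour estimate shows that paths avoiding the spoke carry at least half of $g(v_\pm,y^*)$. By (W1) and (W2),
$$g_*(v_-,v_+)\ge g_*(v_-,y^*)\,g_*(y^*,v_+)\ge e^{-F}/4 .$$
Summing over $y$, $z$ and the sectors proves the lemma. ∎

*Proof of Proposition 3.* Let $A=\{\mathcal C\cap\mathcal P=\emptyset\}$, and let $\nu$ be the minus-boundary Gibbs measure conditioned on $A$. Put $b=cB$ with $c$ small. A single flip can leave $A$ only if $\mathcal C$ comes within distance $b$ of $\mathcal P$, or if another minus cluster has diameter at least $b/2$.

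For the first event, reveal $\mathcal P$, the minus clusters meeting it, and their neighbours. This determines $A$. On $A$, the unrevealed spins see plus spins on the revealed set, which contains $\mathcal P$. The $\nu$-probability of the first event is therefore at most its $\mu^{\mathcal P}$-probability. Setting at most $Kb$ spins to minus makes $\mathcal C$ adjacent to $\mathcal P$, at a cost of at most $R^Ke^{Kb}$ in probability. By Lemma 7, the first event has probability at most $R^Ke^{-B/2}$.

For the second event, condition on $\mathcal C$. The remaining spins lie in simply connected domains with plus boundary spins. By (W3) and regularity, the probability is at most $R^Ke^{-cb}$.

The dynamics with exits from $A$ suppressed is reversible for $\nu$, and we have shown that it attempts exits at mean rate at most $e^{-cB}$. Started from $\nu$, the process $X^-$ therefore has a law within $1/R$ of $\nu$ at every time up to $2\exp(R^\psi)$.

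At time $u_0=R^K$, this process lies below the infinite-volume process started from all plus. By Lemma 1, the latter can be coupled to agree with $\mu^+$ on $\Lambda_{3R}$, except with averaged probability $1/R$. Hence, for any increasing $f$ with values in $[0,1]$ and any $u\le\exp(R^\psi)$,
$$E_{\mu^+}f(X_u^-)\ge E_\nu f(X^-_{u_0+u})-\eta\ge\nu(f)-\eta-1/R ,$$
where $\eta\ge0$ has disorder average at most $1/R$.

Now $\nu(\Gamma_R^+)=1$. Also $\nu(S_0)\ge m_0$, because given $\mathcal C$ the origin lies in a domain with plus boundary spins. The excluded environments have probability at most $K/N$, and the proposition follows. ∎

## IV. Discussion and conclusion

Two results hold unconditionally in the range (1): domains grow at least logarithmically, and the system eventually forgets its state at any fixed waiting time. The second confirms, for the infinite system, the rejection of superaging in Ref. [3].

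Under (S), the crossover seen in the simulations becomes a theorem. By Eq. (2), if $\ln L(t)/\ln\ln t$ converges, its limit is finite and at least one, so growth is a power of $\ln t$. The algebraic law of Ref. [2] is excluded whatever its exponent. Equivalently, growth faster than every power of $\ln t$ would force the equilibrium surface tension to violate (S).

We fall short of the full Huse–Henley law in three respects:

* Hypothesis (S) is unproved for the diluted model. Strict convexity and differentiability have recently been announced for planar first-passage percolation with exponential weights [22]. That is a zero-temperature analogue, but it does not give (S).
* The upper bound holds along a sequence of times, and it concerns the length defined by the free energy. For the half-height length we have only Theorem 3.
* Our exponent $\psi$ has not been optimized and is far below the predicted value $1/4$.

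The existence of a scaling function of $L(t)/L(s)$, for which Ref. [3] gives numerical evidence, also remains open.
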